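\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mca}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sco}{sc}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)\ {\itshape #1}\par\medskip}

\title[A singly exponential bound]{Forcing monochromatic induced subgraphs with a singly exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the edges of a complete graph with $c$ colors so that no color contains an induced complete join of $t$ given graphs, each with at most $h$ vertices. Hajebi and Spirkl showed that the vertices can then be covered by boundedly many sets, each of which is a singleton or excludes one of the given graphs in some color. Their bound is triply exponential. We reduce it to $2^{(cht)^{O(1)}}$, in the full generality of their theorem; this is best possible up to the power of $cht$. For fixed $c$, we also obtain an exponent linear in $t$, and we determine the exponent in the fractional version of the problem up to a factor of $O(\log h)$.
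\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, $[k]=\{1,\ldots,k\}$, and $\log$ is to base $2$. Copies are always induced, so a graph is \textit{$H$-free} when none of its induced subgraphs is isomorphic to $H$, and \textit{$\mca H$-free} when this holds for each member $H$ of the class $\mca H$. We use Ramsey's theorem with the following standard bound, a proof of which can be found in \cite{HS}.

\begin{theorem}[Ramsey \cite{Ramsey}]\label{thm:ramsey}
For $c\geq2$, a $c$-edge-colored complete graph with at least $c^{c(t-1)}$ vertices has a monochromatic $K_t$.
\end{theorem}

The \textit{complete join} of $H_1,\ldots,H_t$ is obtained from their disjoint union by adding all edges between different factors. Chudnovsky, Scott and Seymour \cite{CSS} extended the two-color case of Theorem~\ref{thm:ramsey} from cliques to complete joins. For two factors with at most $h$ vertices each, they showed that if each color excludes a complete join, then $2(h+1)^h$ sets cover the vertices, each being a singleton or excluding a factor in the corresponding color.

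Hajebi and Spirkl \cite{HS} treated any number of colors, in the following setting. A \textit{$c$-multicoloring} on a finite set $V$ is a tuple $(G_1,\ldots,G_c)$ of graphs on $V$ whose union is complete. For a list $\mathscr L$ of classes, an \textit{$\mathscr L$-complete graph} is a complete join with one factor from each class in $\mathscr L$. By a \textit{$(c,h,t)$-system} we mean a $c$-multicoloring together with lists $\mathscr L_1,\ldots,\mathscr L_c$, each consisting of between $1$ and $t$ nonempty classes of nonnull graphs with at most $h$ vertices, such that no $G_i$ has an $\mathscr L_i$-complete induced subgraph. Call $X\subseteq V$ \textit{simple} if $|X|\leq1$, or $G_i[X]$ is $\mca H$-free for some $i$ and some $\mca H$ in $\mathscr L_i$. Let $n(c,h,t)$ be the least number of simple sets that suffices to cover $V$ in every $(c,h,t)$-system.

\begin{theorem}[Hajebi and Spirkl \cite{HS}]\label{thm:HS}
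For $c,t\geq2$ and $h\geq1$, we have $n(c,h,t)<c^{\tau c(t-1)}$, where $\tau=2^{c^{3cht}-c^{3ct}}$.
\end{theorem}

For $h\geq2$ this bound is triply exponential, and we know of no better one for three or more colors. We remove two of the three exponentials, in all parameters at once.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $c,t\geq2$ and $h\geq1$,
$$n(c,h,t)\leq 2^{C(cht)^{57}}.$$
\end{theorem}

\subsection{Sharpness}
The remaining exponential is necessary. We have not tried to optimize the number $57$, and in two directions we can be more precise.

\begin{theorem}\label{thm:sharp}
Let $c,t\geq2$ and $h\geq1$.
\begin{enumerate}[\rm(a)]
\item $n(c,h,t)\geq\lfloor c^{h(t-1)/2-1}\rfloor/h$, and $n(c,h,t)\geq2^c$ if $t\geq3$.
\item If $h\geq2$, then $n(c,h,t)\leq(4ch)^{3cth^{2c-3}}$.
\item In every $(c,h,t)$-system, every probability distribution on $V$ gives measure at least $(2ch)^{-12c^2ht}$ to some simple set.
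\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and (a) give $\log n(c,h,t)=(cht)^{\Theta(1)}$ for $t\geq3$. By (a) and (b), $n(c,h,t)=2^{\Theta(t)}$ for fixed $c,h\geq2$. The first example for (a) has no simple set with more than $h$ vertices, so for fixed $c$ the exponent in (c) is optimal up to a factor of $O(\log h)$. We do not know whether $n(c,h,t)=2^{\Theta(ht)}$ for fixed $c$. The proof of Theorem~\ref{thm:sharp} is short and independent of the main argument, and appears in the appendix.

\section{The main proof}

We begin with some terminology.
\begin{itemize}[leftmargin=8mm,itemsep=1mm]
\item We write $N_i(y)$ for the neighborhood of $y$ in $G_i$, and $N_i(F)$ for the common neighborhood in $G_i$ of a set or tuple $F$. All distributions are probability distributions on finite sets.

\item A \textit{submeasure} on $V$ is a function $\mu:2^V\to[0,1]$ with $\mu(\varnothing)=0$ that is monotone and subadditive. As in \cite{HS}, the basic example is a normalized covering number.

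\item A \textit{gauge} on a set $X$ consists of a finite probability space $(\Omega,\lambda)$, functions $g_y:\Omega\to[-1,1]$ for $y\in X$, a \textit{width} $\ell\in\mathbb N$ and a \textit{threshold} $\eta>0$. A \textit{test} is a family $\mca E$ of at most $\ell$ subsets of $\Omega$. The \textit{score} $\sco(y,\mca E)$ is the maximum of $\int_Ug_y\,d\lambda$ over all unions $U$ of pairwise disjoint members of $\mca E$, including $U=\varnothing$. Each test has a \textit{weak set} and a \textit{strong set}, namely
$$\{y\in X:\sco(y,\mca E)\geq\eta\}\quad\text{and}\quad\{y\in X:\sco(y,\mca E)\geq2\eta\}.$$

\item Given a distribution $\rho$ on $V$, sets $R_y\subseteq E_y\subseteq V$ for $y\in X$, and $\eps\in(0,1]$, the \textit{$(\eps,B,\ell)$-gauge of $(\rho,R,E)$} has space $(V,\rho)$, width $\ell$, threshold $\eps/B$, and
$$g_y=\eps\one_{R_y}-\one_{V\setminus E_y}.$$
Thus a high score exhibits a set that contains a good deal of $R_y$ and lies almost entirely in $E_y$.
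\end{itemize}

The first lemma turns a fractional cover by strong sets into a cover by few weak sets. It is a variant of the dense neighborhood lemma of Bourneuf, Charbit and Thomass\'e \cite{BCT}.

\begin{lemma}\label{lem:margin}
Consider a gauge of width $\ell$ and threshold $\eta$, a random test $\mca E$, and $0<\zeta\leq\min\{\eta,10^{-7}\}$. Let $Z$ be the set of all $y$ that lie in the strong set of $\mca E$ with probability at least $\zeta$. Then $Z$ is covered by at most $(\ell/\zeta)^{10}$ weak sets.
\end{lemma}

\begin{proof}
Put $\beta=\zeta^3/(100\ell)$, $\Lambda=\ell/\beta$ and $m=\lceil\Lambda^3\rceil\leq(\ell/\zeta)^{10}$. The operator $A_{\mca E}=\sum_{w\in\mca E}\one_w\otimes\one_w$ on $L^2(\lambda)$ is positive semidefinite with trace at most $\ell$. By Cauchy--Schwarz,
$$(\sco(y,\mca E)-\sco(z,\mca E))^2\leq\ell\langle A_{\mca E}(g_y-g_z),g_y-g_z\rangle.$$
Let $A=\EE A_{\mca E}$. Project onto the span of the eigenvectors of $A$ with eigenvalue greater than $\beta/8$, which has dimension at most $8\Lambda$. By comparing volumes, there is $Z_0\subseteq Z$ of size at most $(1+\sqrt{8\Lambda})^{8\Lambda}\leq\Lambda^{8\Lambda}$ such that for each $y\in Z$, the projection of $g_y-g_z$ has norm at most $(2\Lambda)^{-1/2}$ for some $z\in Z_0$. For this $z$,
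$$\langle A(g_y-g_z),g_y-g_z\rangle\leq\ell/(2\Lambda)+4\beta/8=\beta.$$

Sample $m$ independent tests, and let $\hat A$ be the average of their operators. The expected squared Hilbert--Schmidt norm of $\hat A-A$ is at most $\ell^2/m$, so with probability at least $3/4$ we have $\|\hat A-A\|\leq2\ell/\sqrt m\leq\beta/4$. By Chernoff's bound, the probability that some $z\in Z_0$ lies in fewer than $\zeta m/2$ of the sampled strong sets is at most $\Lambda^{8\Lambda}e^{-\zeta m/8}<1/4$. Fix a sample that is good in both respects.

For $y$ and $z$ as above, the mean squared difference of their scores over the sample is at most $2\beta\ell$. So the scores differ by more than $\eta$ in at most $2\beta\ell m/\eta^2\leq\zeta m/50$ tests. Hence $y$ lies in one of the sampled weak sets.
\end{proof}

The next lemma is the positivity argument of Kelley and Meka \cite{KM}; see \cite{KLM,FHHK} for its use in graphs.

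\begin{lemma}\label{lem:KM}
Let $(S_x:x\in X)$ be events of probability at least $\alpha>0$ in a space $(\Omega,\lambda)$, let $p$ be a positive even integer, and put
$$\kappa(x,y)=\frac{\lambda(S_x\cap S_y)}{\lambda(S_x)\lambda(S_y)}.$$
Let $\rho,\rho'$ be distributions on $X$, both giving measure at most $\alpha^{16p}$ to $\{y:\kappa(x,y)>33/32\}$ for every $x\in X$. Then $(\rho\times\rho')\{\kappa\leq1/2\}\leq2^{-p}$.
\end{lemma}

\begin{proof}
Let $f_x=\one_{S_x}/\lambda(S_x)-1$, so that $\kappa(x,y)-1=\langle f_x,f_y\rangle$. For every $j$ we have $\EE_{\rho\times\rho}(\kappa-1)^j=\|\EE_\rho f_x^{\otimes j}\|^2\geq0$. Since $0\leq\kappa\leq1/\alpha$, the binomial theorem gives
$$16^p\,\EE_{\rho\times\rho}(\kappa-1)^p\leq\binom{16p}{p}\EE_{\rho\times\rho}(\kappa-1)^p\leq\EE_{\rho\times\rho}\kappa^{16p}\leq2^p+1.$$
Thus $\|\EE_\rho f_x^{\otimes p}\|^2\leq4^{-p}$, and likewise for $\rho'$. By Cauchy--Schwarz, $\EE_{\rho\times\rho'}(\kappa-1)^p\leq4^{-p}$, and Markov's inequality finishes the proof.
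\end{proof}

Our third lemma makes all weak sets of a gauge small. It is essential that the loss in submeasure depends on neither $\ell$ nor $s$.

\begin{lemma}\label{lem:peel}
Let $\mu$ be a submeasure and $\rho$ a distribution on $V$, let $\mu(X)>0$, and let $E_y\subseteq V$ for $y\in X$. Let $\eps\in(0,1]$ and $B,\ell,s\in\mathbb N$. Then there are $X'\subseteq X$, a submeasure $\mu'\leq\mu$ with $\mu'(X')\geq\mu(X)/(B+1)$, an indexed family $\mca D$ of at most $B\ell s$ subsets of $V$, and subfamilies $(\mca D_y:y\in X')$, such that the following hold with $f_y=\sum_{w\in\mca D_y}\one_w$ and $R_y=E_y\setminus\bigcup\mca D_y$:
\begin{itemize}
\item $f_y\leq B$ and $\int_{V\setminus E_y}f_y\,d\rho\leq\eps$ for all $y\in X'$; and
\item every weak set $T$ of the $(\eps,B,\ell)$-gauge of $(\rho,R,E)$ on $X'$ has $\mu'(T)\leq1/s$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $X'=X$ and all families empty, and proceed in rounds. In each round define
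$$\mu'(Z)=\min\big(j/s+\mu(Z\setminus(T_1\cup\cdots\cup T_j))\big),$$
over all $j\geq0$ and all weak sets $T_1,\ldots,T_j$ of the current gauge. This is a submeasure, $\mu'\leq\mu$, and the second bullet holds. Stop if $\mu'(X')\geq\mu(X)/(B+1)$.

Otherwise, at most $s$ weak sets cover all of $X'$ except a set $Z$ with $\mu(Z)<\mu(X)/(B+1)$. Delete $Z$ from $X'$, and append the members of the corresponding tests to $\mca D$. Each remaining $y$ has a disjoint union $U$ of new members with
$$\eps\rho(U\cap R_y)-\rho(U\setminus E_y)\geq\eps/B.$$
Append these members to $\mca D_y$. Then $f_y$ increases by at most $1$, $\rho(R_y)$ decreases by at least $1/B$, and $\int_{V\setminus E_y}f_y\,d\rho$ increases by at most $\eps$ times that decrease.

After $B+1$ such updates, $X'$ would still be nonempty, and its vertices would have $\rho(R_y)<0$. So we stop after at most $B$ updates, and the conclusions follow.
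\end{proof}

In a product $\Omega_1\times\cdots\times\Omega_k$, a \textit{box} is a product of subsets. For a pair $e\subseteq[k]$, an \textit{$e$-set} is a set whose membership depends only on the two coordinates in $e$, and an \textit{$e$-box} is a box that is an $e$-set. The fourth lemma passes from covers, which may overlap heavily, to a partition. It is in the spirit of the conversions of rectangle covers into communication protocols in \cite{AUY,HJR}.

\begin{lemma}\label{lem:boxes}
Let $k\geq8$, $D\in\mathbb N$ and $\xi\in(0,1)$. Let $\Omega_1,\ldots,\Omega_k$ be finite probability spaces without null points, and write $|\cdot|$ for the product measure. For each pair $e\subseteq[k]$, let $\mathsf E_e$ be an $e$-set and $\mca Q_e$ an indexed family of at most $D$ $e$-boxes with
$$\Big|\mathsf E_e\setminus\bigcup\mca Q_e\Big|+\sum_{Q\in\mca Q_e}|Q\setminus\mathsf E_e|\leq\xi.$$
If $\bigcap_e\mathsf E_e=\varnothing$, then the product has a partition into at most $2^{100k^4\log^2(4D/\xi)}$ boxes $P$, each labeled by a pair $e(P)$, such that $\sum_P|P\cap\mathsf E_{e(P)}|\leq k^{3k^2}\xi$.
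\end{lemma}

\begin{proof}
Put $\beta=\xi/D$ and $\gamma=k^{-2k^2}$, and write $|\cdot|_P$ for the measure conditioned on $P$. We split boxes recursively, starting from the whole product. On reaching a box $P$, we discard, for $P$ and all its descendants, every $Q\in\mca Q_e$ with $|Q|_P<\beta$ or $|Q\setminus\mathsf E_e|_P>\gamma|Q|_P$. The members not yet discarded are \textit{live}. Let $\Phi_e(P)$ be the sum of $\sqrt{|Q|_P}$ over the live $Q\in\mca Q_e$. By concavity, splitting a box never increases the average of $\Phi_e$.

\sta{\label{st:split}If $\Phi_e(P)>0$ for all $e$, then there are a pair $e$ and a partition of $P$ into at most $(4/\beta)^k$ boxes $P'$ with $\sum_{P'}|P'|_P\,\Phi_e(P')\leq(1-\frac1{288k})\Phi_e(P)$.}

Write $P=X_1\times\cdots\times X_k$; within the proof of \eqref{st:split}, all measures are conditioned on $P$. Independently for each $e$, choose a live $Q_e\in\mca Q_e$ with probability proportional to $\sqrt{|Q_e|}$. For $u\in e$, let $Q_e^u\subseteq X_u$ be its side in coordinate $u$, and let $\psi_e^u=\one_{Q_e^u}/|Q_e^u|$. Call $A\subseteq X_u$ \textit{$e$-bad} if $|A|\geq(\beta/2)^k$ and
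$$\Pr\big(|A\cap Q_e^u|<\tfrac12|A||Q_e^u|\big)\geq1/3.$$
For each $e$ and $u\in e$, choose a maximal family of disjoint $e$-bad subsets of $X_u$.

Suppose one of these families has total measure at least $1/(4k)$. Split $X_u$ into its members and the remainder. For a random part $A$, chosen according to its measure, $r=|A\cap Q_e^u|/(|A||Q_e^u|)$ has mean $1$ and is less than $1/2$ with probability at least $1/(12k)$. The average of $\Phi_e$ is multiplied by at most
$$\EE\sqrt r=1-\tfrac12\EE(1-\sqrt r)^2\leq1-\frac1{288k},$$
as required.

Suppose instead that all the families have total measure less than $1/(4k)$. Obtain $Y_u$ from $X_u$ by deleting their members, and also every point $x$ with $\EE\psi_e^u(x)>4k$ for some $e\ni u$. By Markov's inequality $|Y_u|\geq1/2$, and by maximality $Y_u$ has no bad subset.

Reveal the boxes $Q_e$ one at a time. Starting from the sets $Y_u$, intersect the current set in each coordinate $u\in e$ with $Q_e^u$. A step \textit{succeeds} if both sets retain at least the fraction $|Q_e^u|/2$ of their measure. As long as the steps succeed, all sets have measure at least $(\beta/2)^k$, so the next step succeeds with probability at least $1/3$. Hence all steps succeed with probability at least $3^{-k^2}$.

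In that event, choose each $x_u$ at random from the final set in coordinate $u$, independently. The density of $x_u$ is at most $2^k\one_{Y_u}\prod_{e\ni u}\psi_e^u$. Fix $e=uv$. The boxes for the other pairs containing $u$ or $v$ are independent of each other and of $Q_e$. Averaging over them, the probability that all steps succeed and $x\notin\mathsf E_e$ is at most
$$4^k(4k)^{2k}\,\EE\frac{|Q_e\setminus\mathsf E_e|}{|Q_e|}\leq(8k)^{2k}\gamma.$$
Since $k^2(8k)^{2k}\gamma<3^{-k^2}$, some $x$ belongs to every $\mathsf E_e$, which is impossible. This proves \eqref{st:split}.
\medskip

Split as in \eqref{st:split}, charging each split to its pair. Let $L=\lceil288k\ln(1/\beta)\rceil\leq200k\log(4/\beta)$. Stop at $P$, with label $e$, as soon as $\Phi_e(P)=0$ or $e$ has been charged $L$ times on the way to $P$. The depth is at most $k^2L/2$, which gives the bound on the number of boxes.

Fix $e$. If $L_e(P)$ counts the charges to $e$ on the way to a final box $P$, then
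$$\sum_P|P|\,\Phi_e(P)\Big(1-\frac1{288k}\Big)^{-L_e(P)}\leq D.$$
So the points of boxes labeled $e$ that lie in a live member of $\mca Q_e$ have total measure at most $D\beta=\xi$. The boxes at which a given $Q$ is discarded are disjoint, and so contain at most $\beta+|Q\setminus\mathsf E_e|/\gamma$ of its measure; these terms sum to at most $\xi+\xi/\gamma$. Finally, $|\mathsf E_e\setminus\bigcup\mca Q_e|\leq\xi$. Summing over $e$ gives at most $\binom k2(3\xi+\xi/\gamma)\leq k^{3k^2}\xi$.
\end{proof}

We come to the central lemma. In outline, we choose distributions on $V$ one after another, keeping a set of large submeasure whose vertices are all joined, by a suitable relation, to many cliques sampled from these distributions. The relation is chosen so that its cliques can be turned into any induced subgraph. Lemma~\ref{lem:KM} lets us add a distribution at a singly exponential cost, and Lemma~\ref{lem:peel} protects it against all later losses without increasing that cost.

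\begin{lemma}\label{lem:core}
For every integer $k\geq8$ there is $n=2^{O(k^{56})}$ with the following property. Let $(G_1,\ldots,G_c)$ be a $c$-multicoloring on $V$ with $c\leq k$. For each $i$, let $G_i$ be $H_i$-free, where $|V(H_i)|\leq k/2$, and let $\mca F_i\subseteq V^k$ be such that no $F,F'\in\mca F_i$ satisfy $F'\in N_i(F)^k$. Call $X\subseteq V$ \emph{free} if $|X|\leq1$ or $X^k\cap\mca F_i=\varnothing$ for some $i$. Then $V$ is a union of at most $n$ free sets.
\end{lemma}

\begin{proof}
Let $\tau(\delta)=2^{-500k^2\log^2(1/\delta)}$ and $\ell_1=\ell_3=1$. Define, in this order,
\begin{gather*}
\delta_1=\eps_1=\frac1{2k},\qquad B_1=\left\lceil\frac{6(2/\eps_1)^{k^2}}{\tau(\delta_1)}\right\rceil,\qquad\theta=\frac1{4B_1},\\
\delta_2=\frac{\theta}{2k^2},\qquad B_2=\left\lceil\frac{8k^2}{\tau(\delta_2)}\right\rceil,\qquad\eps_2=\frac{\theta}{4k^3B_2^k},\\
\delta_3=\eps_3=\eps_2\tau(\delta_2)k^{-4k^2},\qquad B_3=\left\lceil\frac{6(2/\eps_3)^{k^2}}{\tau(\delta_3)}\right\rceil,\qquad\zeta=\frac{\eps_3}{B_3},\\
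s_0=\lceil\zeta^{-11}\rceil,\qquad M=s_0^{\lceil300k^2\log(1/\delta_3)\rceil},\qquad s_1=s_3=Ms_0,\qquad D=B_3s_3,\\
\ell_2=\big\lceil2^{100k^4\log^2(2D/\delta_3)}\big\rceil,\qquad s_2=Ms_0\ell_2^{10},\qquad n=Ms_0(B_2\ell_2s_2)^k.
\end{gather*}
Up to constants and powers of $\log k$, the logarithms of $B_1,B_2,1/\delta_3,s_0,M,\ell_2,n$ are respectively $k^2,k^6,k^7,k^{16},k^{25},k^{54},k^{55}$. Thus $n=2^{O(k^{56})}$. Note also that $\delta_j$ and $\eps_j$ decrease with $j$, that $B_j$ increases, and that $\zeta\leq\tau(\delta_3)$.

Let $\nu(Z)$ be the least number of free sets covering $Z$, and suppose that $\nu(V)>n$. We maintain a set $X$ and a submeasure $\mu$, initially $V$ and $\nu/\nu(V)$. Both will only decrease, so every free set will have submeasure at most $1/n$. Write $E^{i,1}_y=N_i(y)$ and $E^{i,0}_y=V\setminus N_i(y)$. We need two definitions.

\begin{itemize}[leftmargin=8mm,itemsep=1mm]
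\item A \textit{layer} over a set $Y$, of color $i\in[c]$ and type $j\in[3]$, consists of a distribution $\rho$ on $V$, a sign $b\in\{0,1\}$, and sets $R_y\subseteq E_y^{i,b}$ with $\rho(R_y)\geq\delta_j$ for all $y\in Y$. Its gauge is the $(\eps_j,B_j,\ell_j)$-gauge of $(\rho,R,E^{i,b})$, and we require $\mu(T)\leq1/s_j$ for every weak set $T$.

For type $2$ we also require that $b=1$, and that for each $a\in\{0,1\}$ there is an indexed family of at most $D$ subsets of $V$, with subfamilies $(\mca D_y:y\in Y)$ satisfying
\begin{equation}\tag{$*$}\label{eq:cover}
\rho\Big(E_y^{i,a}\setminus\bigcup\mca D_y\Big)+\sum_{w\in\mca D_y}\rho(w\setminus E_y^{i,a})\leq2\delta_3.
\end{equation}

\item A \textit{chain} of color $i$, type $j$ and length $r\leq k$ has layers $(\rho_u,b_u,R^u)$ of that color and type over sets $Y_u\supseteq X$, for $u\in[r]$. For $u<v$, we require that $\rho_v$ is supported on $Y_u$ and gives measure at most $\zeta$ to every strong set of layer $u$.

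It also has a nonempty set $W$ of tuples $(x_1,\ldots,x_r)$ in the support of $\rho_1\times\cdots\times\rho_r$, each satisfying $x_u\in R^u_{x_v}$ for all $u<v$. The product measure of $W$ is the \textit{weight} of the chain. Let $\lambda$ be the product measure conditioned on $W$, and let
$$S_y=\{x\in W:x_u\in R_y^u\text{ for all }u\in[r]\}.$$
Finally, the chain has a \textit{density} $\alpha>0$, with $\lambda(S_y)\geq\alpha$ for all $y\in X$. The gauge of the chain is the gauge on $X$ with space $(W,\lambda)$, width $1$, threshold $\alpha^2/256$, and $g_y=\frac12(\one_{S_y}-\frac{65}{64}\alpha)$.
\end{itemize}

Layers and chains remain valid when $X$ and $\mu$ decrease. We keep one chain for each color and type. Initially each has length $0$, weight $1$ and density $1$, with $W$ consisting of the empty tuple. Two moves are allowed, each acting on one chain, say of type $j$ and density $\alpha$.

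\begin{itemize}[leftmargin=8mm,itemsep=1mm]
\item \textit{Refinement.} If the gauge of the chain has a test $\{w\}$ whose weak set $T$ satisfies $\mu(T)\geq\mu(X)/s_0$, replace $X,W,\alpha$ by $T,w,\frac{65}{64}\alpha$. By the definition of the gauge the result is a chain, and the weight is multiplied by at least $\alpha^2/256$.

\item \textit{Extension.} This is any move that adds a layer to a chain of length less than $k$, multiplies its density by $\delta_j/8$ and its weight by at least $\alpha$, and decreases $X$ and $\mu$ so that $\mu(X)$ is divided by at most $s_0$.
\end{itemize}

\sta{\label{st:budget}Only finitely many moves can be made. At all times $\mu(X)\geq1/M$, and every chain of type $j$ has density at least $\delta_j^{2k}$ and weight at least $\tau(\delta_j)$.}

A chain is extended at most $k$ times, and $\delta_j/8\geq\delta_j^2$. So after $I$ refinements its density is at least $(65/64)^I\delta_j^{2k}$. The density is at most $1$ because $X\neq\varnothing$, so the chain takes part in at most $91k\log(1/\delta_j)$ moves. Each multiplies its weight by at least $\delta_j^{5k}$. There are at most $3k$ chains, and hence at most $273k^2\log(1/\delta_3)$ moves in total. This proves \eqref{st:budget}.
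\medskip

In particular, all our gauges have threshold at least $\zeta$.

\sta{\label{st:short}No chain ever has length $k$.}

Suppose that one does, with color $i$ and type $j$. Attach a pendant vertex to each vertex of $H_i$, and add isolated vertices to obtain a graph $H$ on $[k]$. We work in the product of the supports of $\rho_1,\ldots,\rho_k$, and write $|\cdot|$ for its measure. For $u<v$, let $a_{uv}\in\{0,1\}$ indicate whether $uv\in E(H)$, and put
$$\mathsf E_{uv}=\{x:x_u\in E^{i,a_{uv}}_{x_v}\},\qquad\mathsf R_{uv}=\{x:x_u\in R^u_{x_v}\}.$$
A tuple in every $\mathsf E_{uv}$ would be injective on $V(H_i)$, because of the pendant vertices, and would give a copy of $H_i$ in $G_i$. Thus $\bigcap\mathsf E_{uv}=\varnothing$. On the other hand, $|\bigcap\mathsf R_{uv}|\geq\tau(\delta_j)$.

Call $uv$ \textit{wrong} if $a_{uv}\neq b_u$. If $uv$ is not wrong, then $\mathsf R_{uv}\subseteq\mathsf E_{uv}$. Let $uv$ be wrong. For each test of layer $u$, the $\rho_v$-average of the score is at most $2\eps_j/B_j+\zeta\leq3\eps_j/B_j$. Consequently
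\begin{equation}\tag{$**$}\label{eq:switch}
\eps_j|U\cap\mathsf R_{uv}|-|U\cap\mathsf E_{uv}|\leq3\eps_j/B_j
\end{equation}
for every set $U$ with the following property: once the coordinates other than $u,v$ are fixed, there is a test such that, for every $x_v$, the section $\{x_u:x\in U\}$ is a disjoint union of its members.

Let $j\in\{1,3\}$. In the intersection $\bigcap\mathsf R_{uv}$, replace $\mathsf R_{uv}$ by $\mathsf E_{uv}$ for the wrong pairs, one at a time. At each step \eqref{eq:switch} applies to the intersection $U$ of the constraints on the other pairs, since fixing the other coordinates leaves a product set. So a measure $m\geq6/B_j$ becomes at least $\eps_j(m-3/B_j)\geq\eps_jm/2$. As $\tau(\delta_j)(\eps_j/2)^{k^2}\geq6/B_j$, the final intersection is nonempty, a contradiction.

Let $j=2$. By \eqref{eq:cover} for layer $u$ and $a=a_{uv}$, the boxes $\{x:x_u\in w,\ w\in\mca D_{x_v}\}$ satisfy the hypothesis of Lemma~\ref{lem:boxes} for $\mathsf E_{uv}$, with $\xi=2\delta_3$. We obtain a partition into at most $\ell_2$ labeled boxes with
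$$\sum_P|P\cap\mathsf E_{e(P)}|\leq2k^{3k^2}\delta_3\leq\eps_2\tau(\delta_2)/(2k^2).$$
This sum includes every point of $\bigcap\mathsf R_{uv}$ whose box has a label that is not wrong. Hence, for some wrong pair $uv$, the union $U$ of the boxes labeled $uv$ satisfies $|U\cap\mathsf R_{uv}|\geq\tau(\delta_2)/k^2$. The sides of these boxes in coordinate $u$ form a test, so \eqref{eq:switch} applies. But its left side is at least $\eps_2\tau(\delta_2)/(2k^2)\geq4\eps_2/B_2$. This proves \eqref{st:short}.
\medskip

Make moves until none is available. We will reach a contradiction by constructing an extension. Consider the gauges of all chains and all their layers, restricted to $X$; there are at most $3k^2$ of them. A distribution on $X$ is \textit{generic} if it gives measure at most $\zeta$ to each of their strong sets. A subset of $X$ is \textit{negligible} if it supports no generic distribution.

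\sta{\label{st:negligible}Every negligible set $Z$ has $\mu(Z)\leq\mu(X)/(16k)$.}

We may assume $Z\neq\varnothing$. By the minimax theorem, there is a random choice of a gauge and a test whose strong set contains each $y\in Z$ with probability at least $\zeta$. For each $y$, this remains true after conditioning on a suitable gauge. By Lemma~\ref{lem:margin}, $Z$ is therefore covered by weak sets, at most $(\ell/\zeta)^{10}$ of them for each gauge of width $\ell$. No refinement is available, so the gauge of a chain contributes at most $\zeta^{-10}\mu(X)/s_0\leq\zeta\mu(X)$. The gauge of a layer of type $j$ contributes at most $(\ell_j/\zeta)^{10}/s_j\leq\zeta/M\leq\zeta\mu(X)$. Thus $\mu(Z)\leq3k^2\zeta\mu(X)$. This proves \eqref{st:negligible}.
\medskip

In particular, generic distributions exist. Let $\mca F$ be the set of pairs $(i,F)$ with $F\in\mca F_i\cap X^k$. For a distribution $\pi$ on $\mca F$, let $\bar\pi$ be the distribution of a uniformly random entry of $F$, and let $\phi_\pi(y)=\pi\{(i,F):y\in N_i(F)\}$.

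\sta{\label{st:minimax}There are a generic distribution $\rho$ and a negligible set $Z$ such that either
\begin{enumerate}[\rm(A)]
\item $\rho(N_i(F))\leq\theta$ for every $(i,F)\in\mca F$ with no entry in $Z$; or
\item $\rho=\bar\pi$ for some $\pi$ with $\phi_\pi(y)\geq\theta$ for all $y\in X\setminus Z$.
\end{enumerate}}

The generic distributions form a compact convex set, and so does $\mca K=\{\pi:\bar\pi\text{ is generic}\}$. If some $\pi\in\mca K$ satisfies $\EE_{\rho'}\phi_\pi>\theta$ for every generic $\rho'$, then $\{y\in X:\phi_\pi(y)\leq\theta\}$ is negligible and (B) holds.

Otherwise, by the minimax theorem, some generic $\rho$ satisfies $\EE_\rho\phi_\pi\leq\theta$ for all $\pi\in\mca K$. (This is vacuous if $\mca K=\varnothing$.) Then $\mca F'=\{(i,F)\in\mca F:\rho(N_i(F))>\theta\}$ supports no member of $\mca K$. If $\mca F'=\varnothing$, take $Z=\varnothing$. If not, another application of the minimax theorem gives a random strong set containing, in expectation, more than a $\zeta$-fraction of the entries of each member of $\mca F'$. Let $Z$ be the set of vertices that it contains with probability greater than $\zeta$. Then $Z$ is negligible and meets every member of $\mca F'$, so (A) holds. This proves \eqref{st:minimax}.
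\medskip

Fix $\rho$ and $Z$ as in \eqref{st:minimax}.

\sta{\label{st:codegree}For each chain, $\alpha\leq\EE_{x\sim\rho}\lambda(S_x)\leq2\alpha$, and the following set is negligible:
$$\big\{y\in X:\ \rho\{x:\lambda(S_x\cap S_y)<\alpha^2/2\}>\delta_3/2\big\}.$$}

If $\lambda(w)\geq\alpha$, then the strong set of $\{w\}$ contains every $y$ with $\lambda(S_y\cap w)\geq\frac{33}{32}\alpha\lambda(w)$. Taking $w=W$ gives $\EE_\rho\lambda(S_x)\leq\frac{33}{32}\alpha+\zeta\leq2\alpha$. Choose an even $p$ with $\log(2/\delta_3)\leq p\leq2\log(1/\delta_3)$. By \eqref{st:budget}, $\alpha^{16p}\geq\tau(\delta_3)\geq\zeta$. Taking $w=S_x$ now shows that Lemma~\ref{lem:KM} applies to $\rho$ and any generic $\rho'$. So the pairs with $\lambda(S_x\cap S_y)<\alpha^2/2$ have $(\rho\times\rho')$-measure at most $\delta_3/2$, and $\rho'$ is not supported on the displayed set. This proves \eqref{st:codegree}.
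\medskip

Obtain $X^*$ from $X$ by deleting $Z$ and the at most $3k$ sets in \eqref{st:codegree}. By \eqref{st:negligible}, $\mu(X^*)\geq\frac34\mu(X)$.

\sta{\label{st:layer}There are $Y\subseteq X^*$ and a submeasure $\mu'\leq\mu$ with $\mu'(Y)\geq\mu(X)/s_0$, such that $\rho$ is the distribution of a layer over $Y$ with respect to $\mu'$.}

Assume (A). Delete from $X^*$ the vertex of $\rho$-measure greater than $1/2$, if there is one; this costs at most $1/n\leq\mu(X)/4$. Every remaining $y$ has $\rho(N_i(y))\geq1/(2k)=\delta_1$ for some $i$, and one color $i$ works for a set $Y$ with $\mu(Y)\geq\mu(X)/(2k)$. Put $R_y=N_i(y)$ and $b=1$. Let $T\subseteq Y$ be the weak set of a test $\{w\}$ in the $(\eps_1,B_1,1)$-gauge. For $y\in T$ we have $\rho(w)\geq1/B_1$ and $\rho(w\setminus N_i(y))\leq\rho(w)/(2k)$. Hence every $F\in T^k$ has $\rho(N_i(F))\geq1/(2B_1)>\theta$. By (A), $T$ is free, so $\mu(T)\leq1/n\leq1/s_1$. We have a layer of type $1$, with $\mu'=\mu$.

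Now assume (B). There are a color $i$ and $X_1\subseteq X^*$ with $\mu(X_1)\geq\mu(X)/(2k)$ such that, for every $y\in X_1$,
$$\pi\{(i',F):i'=i,\ y\in N_i(F)\}\geq\theta/k.$$
Apply Lemma~\ref{lem:peel} to $X_1$, with $E_y=N_i(y)$ and parameters $(\eps_2,B_2,\ell_2,s_2)$. We obtain a set $X_2$ and a submeasure $\mu_2$, together with $\mca D$, $f_y$ and $R_y$. We show that few vertices have $\rho(R_y)<\delta_2$. For such a vertex $y\in X_2$, define a function on $\mca F$ by
$$\Pi_y(i',F)=\one_{i'=i}\prod_{a=1}^kf_y(F_a).$$
The distributions of the $k$ entries of $F$ sum to $k\rho$. Therefore
\begin{gather*}
\EE_\pi\Pi_y\geq\theta/k-k\rho(R_y)\geq\theta/(2k),\\
\EE_\pi\big[\Pi_y\one_{y\notin N_i(F)}\big]\leq kB_2^{k-1}\eps_2\leq\theta/(4k^2).
\end{gather*}
The function $\Pi_y$ is a sum of indicators of sets $\mca W=\{(i,F)\in\mca F:F\in w_1\times\cdots\times w_k\}$ with $w_1,\ldots,w_k\in\mca D$. So one of these sets has $\pi(\mca W)>0$ and $\pi(y\notin N_i(F)\mid\mca W)\leq1/(2k)$. Assign $y$ to it.

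Any $k$ vertices assigned to the same $\mca W$ lie in $N_i(F)$ for some $F\in\mca F_i$, and so do not form a member of $\mca F_i$. Thus the vertices with $\rho(R_y)<\delta_2$ are covered by $(B_2\ell_2s_2)^k$ free sets, whose union has submeasure at most $1/(Ms_0)\leq\mu_2(X_2)/2$. Delete these vertices from $X_2$.

Apply Lemma~\ref{lem:peel} twice more in succession, with parameters $(\eps_3,B_3,1,s_3)$, first to the sets $E^{i,0}_y$ and then to the sets $E_y^{i,1}$. Let $R_y^{(0)}$ and $R_y^{(1)}$ be the uncovered sets it provides, and let $\mu'$ be the last submeasure. For each $b\in\{0,1\}$, the triple $(\rho,b,R^{(b)})$ is a layer of type $3$ over the remaining vertices with $\rho(R_y^{(b)})\geq\delta_3$. All other remaining vertices satisfy \eqref{eq:cover} for both values of $a$, so $(\rho,1,R)$ is a layer of type $2$ over them. One of these three sets, say $Y$, has
$$\mu'(Y)\geq\frac{\mu(X)}{12k(B_2+1)(B_3+1)^2}\geq\frac{\mu(X)}{s_0}.$$
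This proves \eqref{st:layer}.
\medskip

Append the layer $(\rho,b,R)$ from \eqref{st:layer} to the chain of the same color and the same type $j$. This is permitted by \eqref{st:short}, since $\rho$ is generic. Replace $W$ by
$$\{(\omega,x):\rho(\{x\})>0,\ \omega\in S_x\}.$$
By \eqref{st:codegree}, the weight is multiplied by a number between $\alpha$ and $2\alpha$. For $y\in Y$, the vertices $x\in R_y$ with $\lambda(S_x\cap S_y)\geq\alpha^2/2$ have $\rho$-measure at least $\delta_j/2$. So the new set $S_y$ has conditional measure at least
$$\frac{(\delta_j/2)(\alpha^2/2)}{2\alpha}=\frac{\alpha\delta_j}8.$$
Replacing $(X,\mu)$ by $(Y,\mu')$ completes an extension, although no move was available. This contradiction proves Lemma~\ref{lem:core}.
\end{proof}

What remains is an induction on the lists, as in \cite{HS}. For a system, let $\sigma$ be the total length of its lists, let $\mca H_i$ be the last class in $\mathscr L_i$, and let $\mathscr L_i^-$ be the list with that class removed. An \textit{$i$-piece} is the vertex set of a copy in $G_i$ of a member of $\mca H_i$.

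\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=2cht\geq8$, and let $n$ be as in Lemma~\ref{lem:core}. We show by induction on $\sigma$ that $n^{\sigma-c}$ simple sets cover $V$. If some list has length $1$, then $V$ is simple, so assume that none does.

Let $H_i$ be any $\mathscr L_i$-complete graph; it has at most $ht\leq k/2$ vertices. Let $\mca F_i$ be the set of $k$-tuples whose entries include both an $i$-piece and the vertex set of an $\mathscr L_i^-$-complete induced subgraph of $G_i$. If $F,F'\in\mca F_i$ and $F'\in N_i(F)^k$, then the $i$-piece in $F$ and the $\mathscr L_i^-$-complete graph in $F'$ together induce an $\mathscr L_i$-complete graph, which is excluded. So Lemma~\ref{lem:core} covers $V$ by at most $n$ free sets.

Let $X$ be a free set with $|X|>1$. Since $ht\leq k$, there is a color $i$ such that either $X$ contains no $i$-piece, or $G_i[X]$ has no $\mathscr L_i^-$-complete induced subgraph. In the first case $X$ is simple, and in the second it is covered by $n^{\sigma-c-1}$ simple sets by induction. This completes the induction. As $\sigma-c\leq k$, we conclude that $n(c,h,t)\leq n^k=2^{O((cht)^{57})}$.
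\end{proof}

\section*{Appendix: Proof of Theorem~\ref{thm:sharp}}

Part (a) uses two standard Ramsey colorings.

\begin{proof}[Proof of (a)]
Let $m=\lfloor c^{h(t-1)/2-1}\rfloor$, and color the edges of $K_m$ uniformly at random with $c$ colors. The expected number of monochromatic complete $t$-partite subgraphs with parts of size $h$, not necessarily induced, is at most $cm^{ht}c^{-\binom t2h^2}\leq c^{1-ht}<1$. Take a coloring with none, and let each list consist of $t$ copies of the class of all $h$-vertex graphs. This is a system in which simple sets have at most $h$ vertices.

For the second bound, let $V=\{0,1\}^c$, and join two vectors in $G_i$ if they differ in coordinate $i$. Each $G_i$ is triangle-free. With all lists equal to $(\{K_1\},\{K_1\},\{K_1\})$, simple sets have at most one vertex.
\end{proof}

In (b) and (c) we again use induction on $\sigma$, and may assume that every list has length at least $2$. For an $i$-piece $F$, the set $N_i(F)$ carries a system in which $\mathscr L_i$ is replaced by $\mathscr L_i^-$. Like \cite{HS}, part (b) relies on the greedy embedding of Erd\H{o}s and Hajnal \cite{EH}; the saving comes from eliminating the colors one at a time.

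\begin{proof}[Proof of (b)]
Let $\nu(Z)$ be the least number of simple sets covering $Z$. Put $r=4ch$, $d_0=0$, $d_{j+1}=h^2d_j+h$ and $\Lambda=r^{d_{c-1}+1}$. Since $d_{c-1}+1\leq3h^{2c-3}$, it suffices to prove $\nu(V)\leq\Lambda^{\sigma-c}$. Let $m=\Lambda^{\sigma-c-1}$, and suppose $\nu(V)>\Lambda m$. By induction, $\nu(N_i(F))\leq m$ for every $i$-piece $F$. Write $N_i[x]=N_i(x)\cup\{x\}$.

\sta{\label{st:nonedges}If $\nu(B)\geq rm$, then $\{x:\nu(B\setminus N_i[x])<\nu(B)/(2h)\}$ is simple for every $i$.}

Otherwise it contains an $i$-piece, and so $\nu(B)<\nu(B)/2+h+m$, contrary to $\nu(B)\geq rm$. This proves \eqref{st:nonedges}.

\sta{\label{st:sparse}Let $0\leq j<c$, $q\geq r$ and $\nu(Z)\geq q^{d_j}rm$. Then there are $A,B\subseteq Z$, not necessarily disjoint, with $\nu(A),\nu(B)\geq q^{-d_j}\nu(Z)$, such that $\nu(N_i(x)\cap B)\leq\nu(B)/q$ for all $x\in A$ and $i\leq j$.}

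For $j=0$, take $A=B=Z$. To pass from $j$ to $j+1$, apply the statement for $j$ with parameter $q^h$ a total of $h$ times, each time inside the previous set $A$. Call the successive sets $B$ obtained $B_{h+1},\ldots,B_2$, and call the last set $A$ obtained $B_1$. All of them have $\nu(B_a)\geq z$, where $z=q^{-h^2d_j}\nu(Z)\geq q^hrm$. Moreover, $\nu(N_i(x)\cap B_b)\leq q^{-h}\nu(B_b)$ whenever $x\in B_a$, $a<b$ and $i\leq j$.

Pad a member of $\mca H_{j+1}$ to a graph on $[h]$, and add a vertex $h+1$ adjacent to all others; call the result $H$. Start with $B_b'=B_b$. For $a=1,\ldots,h$, try to choose $x_a\in B_a'$ and to replace each $B_b'$ with $b>a$ by $B_b'\cap N_{j+1}(x_a)$ if $ab\in E(H)$, and by $B_b'\setminus N_{j+1}[x_a]$ otherwise, so that no $\nu(B_b')$ is divided by more than $q$.

If every step succeeded, we would have a $(j+1)$-piece $F$ with $\nu(N_{j+1}(F))\geq q^{-h}z>m$. So some step $a$ fails. Then there is $b>a$ such that the set $A$ of vertices of $B_a'$ that fail for $b$ has $\nu(A)\geq\nu(B_a')/h\geq q^{-h}z>1$. By \eqref{st:nonedges}, $ab\in E(H)$. Since $\nu(B_b')\geq q^{1-h}\nu(B_b)$, the sets $A$ and $B_b'$ are as required. This proves \eqref{st:sparse}.
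\medskip

Apply \eqref{st:sparse} with $j=c-1$, $q=r$ and $Z=V$. Then $\nu(A),\nu(B)\geq rm$, and every $x\in A$ has $\nu(B\setminus N_c[x])\leq(c-1)\nu(B)/r<\nu(B)/(2h)$. This contradicts \eqref{st:nonedges}.
\end{proof}

Part (c) starts from the abundance of monochromatic cliques. The closest work is that of Dragani\'c and Sudakov \cite{DS}, who bound induced Ramsey numbers in pseudorandom hosts, and we claim no priority for this approach.

\begin{proof}[Proof of (c)]
Let $\beta=(2ch)^{-12ch}$, and let $\rho$ be a distribution on $V$. We find a simple set of measure at least $\beta^{\sigma-c}$. If some $i$-piece $F$ has $\rho(N_i(F))\geq\beta$, apply induction to $\rho$ conditioned on $N_i(F)$. So suppose that all these sets, and all simple sets, have measure less than $\beta$.

For a color $i$ and a graph $P$, let $d(P)$ be the probability that independent samples from $\rho$, indexed by $V(P)$, define an isomorphism from $P$ onto an induced subgraph of $G_i$. With probability at least $1/2$, a sample of $c^{3ch}$ vertices has no repetition. By Theorem~\ref{thm:ramsey}, we may therefore fix $i$ with $d(K_{3h})\geq c^{-9ch^2}/(2c)$.

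For $W\subseteq V$, the set of vertices $x$ with $\rho(W\setminus N_i(x))<(\rho(W)-\beta)/h$ contains no $i$-piece, and so has measure less than $\beta$. Hence, for all $U,W\subseteq V$, the pairs in $U\times W$ that are distinct and nonadjacent in $G_i$ have measure at least $\rho(U)\rho(W)/h-3\beta$. Given $uv\in E(P)$, apply this to the sets of candidates for $u$ and $v$ over each copy of $P-\{u,v\}$. We get
$$d(P-uv)\geq d(P)/h-3\beta\,d(P-\{u,v\}).$$
So either deleting the edge $uv$ multiplies $d$ by at least $1/(2h)$, or deleting the vertices $u,v$ multiplies it by at least $1/(6h\beta)$.

Fix $H\in\mca H_i$ and start from $P=K_{3h}$. We keep some vertices of $P$ injectively labeled by vertices of $H$, so that the ends of every nonedge of $P$ are labeled by a nonedge of $H$. Before each step, assign the unused labels to unlabeled vertices. If some edge of $P$ is labeled by a nonedge of $H$, apply the alternative above to it. Otherwise, the labeled vertices induce $H$, and every unlabeled vertex is adjacent to all of them. In that case delete an unlabeled vertex, which multiplies $d$ by at least $1/\beta$.

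We can continue until vertices have been deleted in $h$ steps, and at most $\binom{3h}2$ steps delete an edge. Since $d\leq1$,
$$1\geq(2c)^{-1}c^{-9ch^2}(2h)^{-9h^2/2}(6h\beta)^{-h}.$$
This gives $\beta\geq(12ch)^{-1}(2ch)^{-9ch}$, contrary to the choice of $\beta$.
\end{proof}

\end{document}
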